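# Twist-4 contribution to the longitudinal structure function $F_L$ at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(\alpha_s)$ correction to the twist-4 part of the nonsinglet structure function $F_L$ is calculated at leading colour. The coefficients of all quark-gluon and four-quark operators are obtained in closed form for all moments, together with the one-loop evolution equation. The $Q^2$ slope of the twist-4 term is fixed by this term itself and one more function of $x$. If the infrared renormalon model holds at some scale, every moment of the twist-4 term falls faster there than the model predicts.

**1.** At moderate $Q^2$ the structure functions of deep inelastic scattering are usually written as

$$F_i(x,Q)=F_i^{TMC}(x,Q)+H_i/Q^2+O(1/Q^4).\tag{1}$$

The first term is the leading twist with target mass corrections, and $H_i$ is the dynamical twist-4 term. Alekhin [1] extracted the shape of $H_L$ at high $x$ in a model independent way and found it close to the infrared renormalon (IRR) model [2,3]. In that fit the leading twist is evolved at next-to-leading order (NLO), while $H_L$ does not depend on $Q$. Later fits [4,5] use more data, but their power terms are still phenomenological functions (see [6] for a review).

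Theory has offered little more. The twist-4 coefficient functions are known at tree level [7–9], where $H_L$ is given by the quark distribution $f_4$ [10]. At large $N_c$ the twist-3 part of $g_2$ evolves autonomously [11]. Ji and Osborne [12] argued that $f_4$ does not, but gave no evolution equation for it. All one-loop kernels needed at twist 4 were found in [13], and they contain this equation implicitly. The spin-2 mixing matrix is given in [14]. One-loop coefficient functions are known for $g_2$ [15] and for double scattering in nuclei [16]. To our knowledge they have not been calculated for $H_L$.

**2.** We derive the NLO correction to $H_L$ and its scale dependence for the nonsinglet (proton minus neutron) case with massless quarks. The colour factor $N_c/2$ of the loop is kept, and colour factors of order $1$ and $1/N_c$ are dropped. The method is the background field light-cone expansion of [9].

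We use Euclidean notation in $d=4-2\epsilon$ dimensions, with $\hat v=v_\mu\gamma_\mu$, $\bar u=1-u$ and

$$D_\mu=\partial_\mu-igA^c_\mu T^c=iP_\mu,\quad F_{\mu\nu}=[D_\mu,D_\nu],\quad a=\frac{\alpha_sN_c}{8\pi},\quad S_k(m)=\sum_{i=1}^m\frac1{i^k}.$$

The nucleon and photon momenta are $p$ and $q$, and $\omega=1/x=-2p\cdot q/Q^2$. Moments are $H(N)=\int_0^1dx\,x^{N-2}H(x)$ with even $N\ge2$. Wilson coefficients do not depend on the target mass, so we set $p^2=0$.

Let $h_N=(-ip\cdot\xi)^N/N!$, let $e_q$ be the quark charge matrix and $[\xi,0]$ the straight Wilson line. Up to twist 4, the spin averaged matrix elements of local two-quark operators are generated by

$$O_\rho(\xi)=\langle\bar\psi(\xi)e_q^2\gamma_\rho[\xi,0]\psi(0)\rangle=\sum_N\left(A_N\partial_\rho h_N+c_N\xi_\rho h_N+b_N\xi^2\partial_\rho h_N\right).\tag{2}$$

We normalize them so that $A_N=F_2(N)$ in the parton model. The quantity $L_N=8(N+1)c_N$ is proportional to a moment of the dynamical part of $f_4$.

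For the multiparton operators take $\xi^2=0$ and write $\psi(t)=\psi(t\xi)$, $f_\lambda(t)=\xi_\mu F_{\mu\lambda}(t\xi)$ and $\Gamma_{\mu\nu}=\gamma_\mu\hat\xi\gamma_\nu$. Wilson lines are implied, and $\int_{t>s}$ runs over $1>t>s>0$. Define

$$Y=\int_0^1dt\,t\bar t\,\xi_\mu D_\lambda F_{\mu\lambda}(t)+2\int_{t>s}\bar t\,s\,f_\lambda(t)f_\lambda(s),$$

$$\begin{aligned}
\sum B_Nh_N&=\langle\bar\psi(1)e_q^2\hat\xi\,Y\psi(0)\rangle,\\
\sum E_Nh_N&=\int_0^1dt\,\langle\bar\psi(1)e_q^2\Gamma_{\mu\nu}F_{\mu\nu}(t)\psi(0)\rangle,\\
\sum U_Nh_N&=\frac{g^2}4\int_{t>s}\langle\bar\psi(1)e_q^2T^c\Gamma_{\mu\nu}\psi(0)\;\bar\psi(s)T^c\Gamma_{\nu\mu}\psi(t)\rangle,\\
\sum V_Nh_N&=\frac{g^2}4\int_{t>s}\int_{t'>s'}\langle\bar\psi(t)e_qT^c\Gamma_{\mu\nu}\psi(t')\;\bar\psi(s')e_qT^c\Gamma_{\nu\mu}\psi(s)\rangle,
\end{aligned}\tag{3}$$

and $W_N=B_N-E_N-U_N$.

Finally, introduce the null vector $n=q+xp$ and the momentum fraction operator $X=n\cdot P/n\cdot p$. Let $P_\perp$ be the part of $P$ transverse to $p$ and $n$. Put $\Pi_+=\hat p\hat n/(2p\cdot n)$, $\Pi_-=1-\Pi_+$, $\psi_\pm=\Pi_\pm\psi$ and

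$$\Phi_{N,j}=4i\,\langle\bar\psi\,e_q^2\big(X^{N-j}\hat P_\perp X^j\,\Pi_++X^j\hat P_\perp X^{N-j}\,\Pi_-\big)\psi\rangle,\qquad 0\le j\le N.\tag{4}$$

Our results are the evolution equation

$$\frac{dL_N}{d\ln\mu^2}=aK_N,\qquad K_N=-\Big[4S_1(N+2)+1+\frac2{(N+1)(N+2)}\Big]L_N+\frac{8W_N}{N+2},\tag{5}$$

and the NLO formula

$$\boxed{\begin{aligned}H_L(N)=L_N+a\Big\{&K_N\ln\frac{Q^2}{\mu^2}+C_NL_N+\frac{8\,[B_N-(S_1+1)W_N]}{N+2}\\&+\frac{32N(N+1)}{(N+2)(N+3)}\,b_N+4\sum_{j=0}^N\frac{\Phi_{N,j}}{j+1}+4(N+1)V_N\Big\},\end{aligned}}\tag{6}$$

$$C_N=2S_1^2-2S_2+\Big(3+\frac2{N+1}+\frac2{N+2}\Big)S_1+1+\frac{12}{N+2}-\frac4{N+3}.$$

Here $S_k$ without an argument means $S_k(N+1)$. The scheme is $\overline{\rm MS}$, with the Dirac structures in (3) left unreduced in the counterterm. The derivation has three stages.

The first stage collects some identities. The Dirac equation gives $X\hat p\psi=-\hat P_\perp\psi_+$, and translation invariance gives $O_\rho=\langle\bar\psi e_q^2\gamma_\rho\exp(-i\xi\cdot P)\psi\rangle$. Compare the latter with (2) at $\xi\propto n$. The component $p\cdot O$ gives the first relation below. The transverse divergence, equal to $(d-2)\sum c_Nh_N$, gives the second:

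$$\Phi_{N,0}=-8i\langle\bar\psi e_q^2\hat pX^{N+1}\psi\rangle=L_N,\qquad\sum_{j=0}^N\Phi_{N,j}=-(1-\epsilon)L_N.\tag{7}$$

For $z=s\xi$ and $w=\beta\xi$ the derivatives of a Wilson line are

$$D_\lambda[\xi,0]=\int_0^1dt\,t f_\lambda(t),\qquad\partial^w_\lambda\big([z,w]\psi(w)\big)=\Big(D_\lambda+\int_\beta^sdr\,\frac{s-r}{s-\beta}f_\lambda(r)\Big)\psi(w).\tag{8}$$

Let $\varphi_\sigma(\xi)=(4\pi\sigma)^{-d/2}e^{-\xi^2/4\sigma}$ and $\Delta_k=\int_0^\infty d\sigma\,\sigma^{k-1}\varphi_\sigma$. The free quark propagator is $S=-\hat\partial\Delta_1$, and $\xi^2\Delta_1=-4\epsilon\Delta_2$. Propagators are joined by the Gaussian integral

$$\int d^dw\,\varphi_{u\sigma}(w-y)\varphi_{\bar u\sigma}(z-w)\chi(w)=\varphi_\sigma(z-y)\,\big(e^{\sigma u\bar u\partial^2}\chi\big)(\bar uy+uz).\tag{9}$$

The factor $N_c$ comes from the closed colour line formed by the virtual gluon and the quark or Wilson lines that it spans. A background field attached to this line removes the factor. Hence the spanned lines are free. The gluon with its two couplings becomes $-\frac12g^2N_c\mathcal D_{\mu\nu}$, where $\mathcal D$ is its propagator with the background taken in the fundamental representation.

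In the background Feynman gauge $\mathcal D$ is the inverse of $-D^2\delta_{\mu\nu}-2F_{\mu\nu}$. Scattering off a background quark adds

$$-g^2T^c\int d^dz\,d^dz'\,\Delta_1(\xi-z)\,\bar\psi(z')T^c\gamma_\nu S(z'-z)\gamma_\mu\psi(z)\,\Delta_1(z').$$

Therefore

$$\begin{aligned}\mathcal D_{\mu\nu}(\xi,0)&=\int_0^\infty d\sigma\,\varphi_\sigma(\xi)\big\{\delta_{\mu\nu}[\xi,0]+\sigma\Omega_{\mu\nu}+O(\sigma^2)\big\},\\
\Omega_{\mu\nu}&=\delta_{\mu\nu}Y+2\int_0^1dt\,F_{\mu\nu}(t)+\frac{g^2}2T^c\int_{t>s}\bar\psi(s)T^c\Gamma_{\nu\mu}\psi(t).\end{aligned}\tag{10}$$

The first two terms of $\Omega$ solve the heat kernel recursion $(1+\xi\cdot D)\Omega_{\mu\nu}=(\delta_{\mu\nu}D^2+2F_{\mu\nu})[\xi,0]$, evaluated with (8). The last term follows by using (9) twice, with the derivative in $S$ acting on the Gaussian.

Between quark fields, (10) gives

$$\begin{aligned}v_\lambda(\xi)&\equiv\langle\bar\psi(\xi)e_q^2\gamma_\mu\gamma_\lambda\gamma_\nu\mathcal D_{\mu\nu}(\xi,0)\psi(0)\rangle\\&=(2-d)\Delta_1O_\lambda-2\Delta_2\sum_N\big[(1-\epsilon)B_N-E_N-U_N\big]\frac{\partial_\lambda h_N}N.\end{aligned}\tag{11}$$

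By dimension, the structure $\Delta_2\xi_\lambda h_N$ and the $O(\sigma^2)$ terms have twist 6 or more. The coefficient of $\partial_\lambda h_N$ is then fixed by contraction with $\xi_\lambda$.

The second stage is the renormalization of $O_\rho$ at $\xi^2=0$. The derivative with respect to $\ln\mu^2$ is the coefficient of $\int d\sigma/\sigma$, which we quote in units of $a$. Quark field renormalization gives $-O_\rho$. The self-energy of the Wilson line vanishes because $\xi_\mu\xi_\nu\Omega_{\mu\nu}=0$.

A gluon joining the Wilson line to $\psi(0)$ gives (we now suppress $e_q^2$)

$$\frac{g^2N_c}2\int_0^1ds\,\bar\psi(1)\gamma_\rho\,\hat\partial_y\int d^dw\,\Delta_1(y-w)\gamma_\nu\xi_\mu\mathcal D_{\mu\nu}(s\xi,w)\psi(w)\Big|_{y=0}.$$

After (9), the derivative acts either on the smooth function, giving $\bar u\hat\partial_w$, or on the Gaussian, giving $s\hat\xi/2\sigma$. In the second case only the $F_{\mu\nu}$ term of $\Omega$ survives, since $\hat\xi^2=0$. Using (8), $\hat D\psi=0$ and $\beta=us$, we obtain

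$$\begin{aligned}&\int_0^1ds\int_0^s\frac{d\beta}{s^2}\,\bar\psi(1)\gamma_\rho\Big\{2(s-\beta)\partial_\beta+\int_\beta^sdr\,r\,\hat\xi\hat f(r)\Big\}\psi(\beta)\\&\quad=\int_0^1d\beta\,\bar\psi(1)\gamma_\rho\Big\{\frac{2\bar\beta}\beta\big[\psi(\beta)-\psi(0)\big]+\int_\beta^1dr\,\bar r\,\hat\xi\hat f(r)\psi(\beta)\Big\}.\end{aligned}\tag{12}$$

By (8), the last term in braces is $\bar\beta\hat\xi\hat\partial_w([\xi,w]\psi(w))$. In a forward matrix element $\partial_w=-\partial_\zeta$, where $\zeta=\xi-w$. Together with its mirror image this term therefore gives

$$-2(\Theta_\rho+\zeta_\rho\,\partial\cdot O),\qquad\Theta_\rho=\zeta_\lambda(\partial_\lambda O_\rho-\partial_\rho O_\lambda).$$

Gluon exchange between the two quarks gives

$$-\frac{g^2N_c}2\,(2\partial_\rho\partial_\lambda-\delta_{\rho\lambda}\partial^2)\int d^d\zeta\,\Delta_2(\xi-\zeta)\,v_\lambda(\zeta).$$

We insert (11), use (9) and differentiate. With $\zeta=\tau\xi$, the logarithmic part is

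$$\int_0^1d\tau\,\bar\tau\Big[2O_\rho+2\Theta_\rho-2\zeta_\rho\,\partial\cdot O+\xi_\rho\Big(\bar\tau\zeta_\lambda\partial^2O_\lambda+\sum W_Nh_N\Big)\Big].$$

The sum of all contributions is

$$\begin{aligned}\frac1a\frac{dO_\rho(\xi)}{d\ln\mu^2}=-O_\rho(\xi)+\int_0^1d\tau\Big[&\frac{4\tau}{\bar\tau}\big(O_\rho-O_\rho(\xi)\big)+2\bar\tau O_\rho-2\tau\Theta_\rho-2(1+\bar\tau)\zeta_\rho\,\partial\cdot O\\&+\bar\tau\xi_\rho\Big(\bar\tau\zeta_\lambda\partial^2O_\lambda+\sum W_Nh_N\Big)\Big],\end{aligned}\tag{13}$$

where functions without an argument are taken at $\zeta=\tau\xi$. For the twist-4 terms of (2), on the light cone,

$$\Theta_\rho=N(c_N-2b_N)\zeta_\rho h_N,\qquad\partial\cdot O=[(N+d)c_N+2Nb_N]h_N,$$

$$\zeta_\lambda\partial^2O_\lambda=N[2c_N+4(N+1-\epsilon)b_N]h_N.$$

At $d=4$ the terms with $b_N$ cancel after the $\tau$ integration, and (5) follows. The $\overline{\rm MS}$ counterterm is $a/\epsilon$ times the right side of (13), with the derivatives taken in $d$ dimensions. This gives

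$$L_N^{\rm bare}=L_N+\frac a\epsilon K_N+a\,\frac{4(N+4)L_N-64Nb_N}{(N+2)(N+3)}.\tag{14}$$

The third stage is the Compton amplitude $\mathcal T_{\mu\nu}$. We need only its direct term, since the crossed term doubles the even powers of $\omega$. For these powers the dispersion relations read

$$p_\mu p_\nu\mathcal T_{\mu\nu}=-\frac{Q^2}8\sum\omega^{N+2}F_L(N),\qquad\mathcal T_{\mu\mu}=-\sum\omega^N\big[F_2(N)-\tfrac32F_L(N)\big].\tag{15}$$

In the first projection an external quark adjacent to a current enters as $\hat p\psi=\hat p\psi_-$, which costs one power of $1/Q$. At tree level both quarks enter in this way, so $P$ may be replaced by $Xp$. The result is $i\omega\langle\bar\psi\hat p(1-X\omega)^{-1}\psi\rangle$, and (7) gives $H_L(N)=L_N^{\rm bare}$.

By the same counting, the self-energy is needed to zeroth order in $P_\perp$ and the two vertex corrections to first order. Four-quark operators arise only if both currents lie on the loop. This leaves the box, and a hexagon with the currents on different quark lines. A closed quark loop with both currents cancels in the nonsinglet combination, and one with a single current vanishes at this order by Furry's theorem.

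Put $\ell=\ln(Q^2/\mu^2)$ and

$$\kappa=\frac{g^2N_cQ^{-2\epsilon}}{2(4\pi)^{d/2}}\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}=a\Big(\frac1\epsilon+2-\ell\Big)+O(\epsilon).$$

Define $\eta_k$ by $(1-z)^{-\epsilon}=\sum\eta_kz^k$, and let

$$G_m=\sum_{k=0}^m\eta_k=1+\epsilon S_1(m)+\frac{\epsilon^2}2\big[S_1^2(m)-S_2(m)\big]+O(\epsilon^3).$$

*Self-energy.* It multiplies the hard propagator by $-\kappa(1-\epsilon)(1-X\omega)^{-\epsilon}$, and so adds $-\kappa(1-\epsilon)G_{N+1}L_N$ to $H_L(N)$.

*Box.* In terms of the Fourier transform $\tilde v(k)$ of (11), it equals

$$-i\,\frac{g^2N_c}2\int\frac{d^dk}{(2\pi)^d}\frac{2p\cdot(q-k)}{(q-k)^2k^4}\big[2(p\cdot k)(k\cdot\tilde v)-k^2\,p\cdot\tilde v\big].$$

The transform is made with $h_N\to(p\cdot\partial_k)^N/N!$, $\Delta_1\to1/k^2$ and $\Delta_2\to1/k^4$. The square bracket becomes

$$i\sum_N\frac{(-2p\cdot k)^{N+1}}{(k^2)^{N+1}}\big[(1-\epsilon)A_Nk^2+R_N\big],\qquad R_N=(1-\epsilon)(B_N-2c_N-4\epsilon Nb_N)-E_N-U_N.\tag{16}$$

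Since $p^2=0$, one Feynman parameter gives

$$\frac{g^2N_c}2\int\frac{d^dk}{(2\pi)^d}\frac{2p\cdot(q-k)\,(-2p\cdot k)^{N+1}}{(q-k)^2(k^2)^{N+3}}=\kappa(1-\epsilon)\frac{G_{N+1}}{N+2}\,\omega^{N+2}.$$

Thus the box adds $-8\kappa(1-\epsilon)G_{N+1}R_N/(N+2)$.

*Vertex.* It equals $-i\langle\bar\psi\hat p(\hat P+\hat q)^{-1}\Lambda\psi\rangle$, where

$$\Lambda=\frac{g^2N_c}2\int\frac{d^dk}{(2\pi)^d}\frac{\gamma_\mu(\hat k+\hat q)\hat p\hat k\gamma_\nu}{(k+q)^2k^2}\,\mathcal D_{\mu\nu}(P-k).$$

Let $x_1$ and $x_2$ be the values of $X$ to the left and to the right of $P_\perp$. Then $F_{\mu\nu}=(x_2-x_1)(p_\mu P_{\perp\nu}-p_\nu P_{\perp\mu})$, and to first order

$$\mathcal D_{\mu\nu}=\frac{\delta_{\mu\nu}}{(k-Xp)^2}+\frac{2k\cdot P_\perp\,\delta_{\mu\nu}+2F_{\mu\nu}}{(k-x_1p)^2(k-x_2p)^2}.$$

Combine the denominators and shift $k=l+t\bar\beta x'p-\beta q$. Here $x'=X$ in the first term, and $x'=ux_1+\bar ux_2$ in the others. The common denominator is $l^2+Q^2\beta\bar\beta(1-tx'\omega)$. After angular averaging the three numerators are

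$$(2-d)\Big[\frac{2-d}d\,l^2\hat p-2\beta\bar\beta(p\cdot q)\hat n\Big],\quad-\frac8d\,l^2(p\cdot q)(\bar\beta+\epsilon\beta)\hat P_\perp,\quad8(p\cdot q)^2\beta\bar\beta(x_1-x_2)\hat P_\perp.$$

The last two are taken between projectors $\Pi_+$, which is the only part that contributes. Define

$$I(X)=\int_0^1dt\,(1-tX\omega)^{-\epsilon},\qquad J(X)=\frac{(1-X\omega)^{-\epsilon}-1}X,$$

and write $I_i=I(x_i)$, $J_i=J(x_i)$. The integrals over $l$ and $\beta$ give the terms of zeroth and first order in $P_\perp$:

$$\Lambda^{(0)}=\kappa(1-\epsilon)\big[(1-\epsilon)\hat p\,I-\hat nJ\big],$$

$$\Lambda^{(1)}=-\kappa\,\frac{1-\epsilon}\epsilon\Big[(2+\epsilon)\frac{I_1-I_2}{x_1-x_2}+2(J_1-J_2)\Big]\hat P_\perp.$$

There are three contributions to the amplitude. They are $\Lambda^{(0)}\psi_-$, then $\Lambda^{(1)}\psi_+$, and finally $\Lambda^{(0)}\psi_+$ with $-\hat P_\perp$ inserted in the hard propagator. For the last one we use $(x_2\hat p+\hat q)^{-1}\hat n\psi_+=\psi_+$. Together they multiply the tree factor $\hat p\psi=-\hat P_\perp\psi_+/x_1$ by

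$$Z=\kappa(1-\epsilon)\Big\{(1-\epsilon)I_1+\frac2\epsilon\,x_1J_1+\frac{2+\epsilon}\epsilon\,x_1\Big[\frac{I_1-I_2}{x_1-x_2}-J_2\Big]\Big\}.\tag{17}$$

The moment is the coefficient of $\omega^{N+1}$ in $Z/(1-x_1\omega)$. The sums telescope because $(1-\epsilon)\eta_k/(k+1)=\eta_k-\eta_{k+1}$, and the coefficient is

$$\kappa(1-\epsilon)\Big[1-\eta_{N+2}+\frac2\epsilon(G_{N+1}-1)\Big]x_1^{N+1}+\kappa\,\frac{2+\epsilon}\epsilon\sum_{j=0}^N(\epsilon\eta_{j+1}-\eta_{N+2})\,x_1^{N+1-j}x_2^j.$$

Adding the mirror diagram replaces $x_1^{N+1-j}x_2^j$ by $2\Phi_{N,j}$. The part of the sum with a $j$-independent weight reduces to $L_N$ by (7).

*Hexagon.* Each of the two paths between the currents consists of a quark, a gluon and a quark propagator. By (9), the most singular part of a path is $\frac14\Delta_1(\xi)\,\hat\xi\otimes\hat\xi\int_{t>s}$. Using $\hat\xi\hat p\hat\xi=2(p\cdot\xi)\hat\xi+O(\xi^2)$, we find the finite result

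$$\tfrac12g^2N_c\,(p\cdot\xi)^2\Delta_1^2\sum V_Nh_N.$$

The tree term in position space is $16\pi^2(p\cdot\xi)^2\Delta_1^2\sum c_Nh_N$. The hexagon is crossing symmetric, so half of it belongs to the direct term. It therefore shifts $c_N$ by $aV_N/2$.

Collecting all diagrams, we have

$$\begin{aligned}H_L(N)=L_N^{\rm bare}&+\kappa(1-\epsilon)\Big\{\Big[2+\frac4\epsilon(G_{N+2}-1)-G_{N+1}\Big]L_N-\frac{8G_{N+1}}{N+2}R_N\Big\}\\&+2\kappa(2+\epsilon)\sum_{j=0}^N\eta_{j+1}\Phi_{N,j}+4a(N+1)V_N.\end{aligned}\tag{18}$$

To first order in $\epsilon$ the braces equal

$$-K_N+\epsilon\Big[2S_1^2-2S_2-S_1+\frac{4S_1}{N+2}+\frac{2(S_1-1)}{(N+1)(N+2)}\Big]L_N+\frac{8\epsilon\,(B_N-S_1W_N+4Nb_N)}{N+2}.$$

Substitute (14) and $\eta_{j+1}=\epsilon/(j+1)+O(\epsilon^2)$. The poles cancel for every $N$, and the finite part is (6).

**3.** Several limits of these formulas can be compared with earlier calculations.

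The $A_N$ term of (16) gives the leading twist result $F_L(N)=4aA_N/(N+1)$. The $A_N$ term of (13) gives $dA_N/d\ln\mu^2=-a\gamma_NA_N$ with the usual

$$\gamma_N=4S_1(N)-3-\frac2{N(N+1)}.$$

For a twist-3 polynomial $O_\rho$ of degree $m$ one has $\xi\cdot O=\partial\cdot O=\partial^2O_\rho=0$. Then (13) gives the anomalous dimension $4S_1(m+1)-1-2/(m+1)$ of [11,12].

At $N=1$, relevant for neutrino scattering, $B_1=U_1=0$. The Dirac equation gives $\partial\cdot O=0$ and $\xi_\lambda\partial^2O_\lambda=E_1h_1/2$, so $E_1=-36c_1$. Equation (5) becomes $K_1=-\frac83L_1$, in agreement with [7].

For an on-shell struck quark, $x_1\omega=1$ and $x_2=zx_1$, the vertex (17) reduces to

$$Z=\kappa\Big[(1-\epsilon)\Big(1-\frac2\epsilon\Big)+(2+\epsilon)\frac{\bar z^{-\epsilon}-1}z\Big].$$

At $z=1$ and $\epsilon<0$ this is the one-loop quark form factor, $-\kappa(2-\epsilon+2\epsilon^2)/\epsilon$. At $z<1$ its finite part is $a[-\ell^2+\ell-3+\pi^2/6-(2/z)\ln\bar z]$. The sum of the two finite parts reproduces the one-loop term of the coefficient $\mathbb C_2$ of [17] at leading colour.

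In [12] the obstruction to autonomous evolution of $f_4$ was identified as the sum over $j$, with equal weights, of operators of the type (4). By (7) this sum does reduce to $f_4$. The term that remains is $W_N$. If $W(x)$ is the function with moments $W_N$, then to leading order

$$\frac{\partial H_L(x)}{\partial\ln Q^2}=a\int_x^1dz\Big\{\Big[\frac{4z^3}{(1-z)_+}-2z(1-z)-\delta(1-z)\Big]H_L\Big(\frac xz\Big)+8z^2\,W\Big(\frac xz\Big)\Big\}.\tag{19}$$

The slope at high $x$ thus involves only two functions of one variable, both at high $x$.

We now turn to the IRR model used in [1]. In units of $A_2'A_N$, where $A_2'$ is a constant, its moments are [3]

$$H_L(N)=-\frac{4N}{N+2},\qquad H_2(N)=4S_1(N)-N-8+\frac2{N+1}+\frac{12}{N+2}.\tag{20}$$

The model replaces each twist-4 operator by its mixing with twist 2, and it is known to ignore twist-4 anomalous dimensions [18]. Equation (5) gives the size of the omitted effect once $W_N$ is evaluated in the model.

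For this we need the tree level $H_2$ [8,9] in our notation. At $d=4$ the quark analogue of (10) is

$$\Delta_1\Big\{\frac{2\hat\xi}{\xi^2}+\frac12\hat\xi\,Y-\int_0^1dt\Big[\frac14\Gamma_{\mu\nu}F_{\mu\nu}(t)+\Big(t-\frac12\Big)\hat f(t)\Big]\Big\},$$

up to less singular terms. By (8), $\partial\cdot O=\int dt\,(t-\frac12)\langle\bar\psi\hat f(t)\psi\rangle$. The second relation in (15) then gives

$$H_2(N)=H_L(N)+2Nc_N+B_N+\tfrac12E_N,\tag{21}$$

apart from a term with the currents on different quark lines, which is absent in the model.

The model values are the terms proportional to $m_g^2\ln m_g^2$ in one-loop quark matrix elements with a gluon mass $m_g$. The mass adds $-m_g^2\delta_{\mu\nu}$ to $\Omega_{\mu\nu}$. Then (13) reproduces $H_L(N)$ of (20) with $A_2'=2am_g^2\ln(\mu^2/m_g^2)$.

With the massive field equation, $Y$ becomes $m_g^2$ times the Wilson line vertex weighted by $s\bar s$. The first line of (12) and its mirror image give

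$$B_N=2N\int_0^1ds\,\frac{\bar s}s\int_0^sd\beta\,(s-\beta)\,\partial_\beta\bar\beta^{N-1}=2S_1(N+1)-N-2.$$

Equations (20) and (21) now give $E_N=4S_1(N)-2N/(N+1)$.

In $U_N$ the pair $\bar\psi(s)\ldots\psi(t)$ closes into the first loop of the renormalon chain. Only its vector part couples to a gluon, so $\Gamma_{\mu\nu}\otimes\Gamma_{\nu\mu}\to2\hat\xi\otimes\hat\xi$. The logarithmic part of the loop replaces the pair by the local current at $r=ut+\bar us$, with the vacuum polarization weight $6u\bar u$. Integration over $t>r>s$ leaves the weight $3r\bar r$. Since $D_\lambda F_{\mu\lambda}=g^2T^c\,\bar\psi T^c\gamma_\mu\psi$, this means $U_N=\frac32B_N$.

Suppose the matrix elements take these values at some scale. Then (5) gives, at that scale,

$$\frac d{d\ln Q^2}\ln\left|\frac{H_L(N)}{A_N}\right|=-a\,\delta_N,\qquad\delta_N=5+\frac2N+\frac{10}{N+1}+\frac2{N+2}-\frac{10S_1(N)}N.\tag{22}$$

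If the four-quark term $U_N$ is instead set to zero, $\delta_N$ is replaced by

$$\delta_N'=2+\frac2N+\frac4{N+1}+\frac2{N+2}-\frac{4S_1(N)}N.$$

*Table I. Additional anomalous dimension of $H_L$ for IRR initial conditions.*

| $N$ | 2 | 4 | 6 | 8 | $\infty$ |
|---|---|---|---|---|---|
| $\delta_N$ | 2.33 | 2.63 | 2.93 | 3.16 | 5 |
| $\delta_N'$ | 1.83 | 1.55 | 1.52 | 1.54 | 2 |

Both quantities are positive for all even $N$. This follows from the table for $N\le4$ and from $S_1(N)<N/2$ for $N\ge6$. The model with a constant $A_2'$ would give zero, so it cannot hold at all scales. At $\alpha_s=0.3$ and $N=2$–$8$, the ratio in (22) falls by 8–11% per unit of $\ln Q^2$.

**Conclusion**

We have obtained the NLO coefficient functions (6) and the evolution equation (5) for the twist-4 part of the nonsinglet $F_L$, for all moments and at leading colour. These two results involve no model of the nucleon. With renormalon initial conditions they imply that $H_L$ falls with $Q^2$ faster than the leading twist $F_2$, at the rate (22).

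Subleading colour terms and two-loop anomalous dimensions were not calculated. Evolution over a wide range of $Q^2$ also requires the scale dependence of $W$, which is governed by the kernels of [13]. No new fit to data was made. Such a fit can use (19) in place of a $Q$-independent $H_L$, and would thereby measure $W(x)$.
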